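\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ML}{\mathscr{M\!L}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Sch}{\mathcal{S}}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\area}{Area}
\newcommand{\boldpoint}[1]{\medskip\par\noindent\textbf{#1}}
\newcommand{\sboldpoint}[1]{\smallskip\par\noindent\textbf{#1}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Schwarzians and grafting laminations]{The sharp comparison between the Schwarzian derivative and the grafting lamination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
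Dumas proved that $-2$ times the Schwarzian of a $\CP^1$ structure on a compact Riemann surface $X$ differs from the Hubbard--Masur differential of its grafting lamination by $O(\sqrt E)$, where $E$ is the extremal length of the lamination. He asked whether the difference is bounded.

We find its exact order. On every $X$ the largest difference is comparable to $\sqrt E/\log(2+E)$. Thus the estimate can be improved, but the answer to the question is no. When $X$ ranges over all surfaces of Euler characteristic $\chi$, the largest difference in $L^1$ is comparable to $\sqrt{|\chi|E/\log(2+E/|\chi|)}$, with absolute constants.

As applications, we show that the difference converges in each direction with simple zeros, and that its maximal order is attained by structures with Fuchsian holonomy.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\ge2$ with underlying smooth surface $S$. This paper concerns two homeomorphisms from the space $\ML(S)$ of measured laminations to the space $Q(X)$ of holomorphic quadratic differentials. We give $Q(X)$ the $L^1$ norm $\|\cdot\|$.

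The \emph{foliation map} $\phi_F$ sends $\lambda$ to the differential whose horizontal measured foliation is equivalent to $\lambda$ \cite{HM}. The norm $\|\phi_F(\lambda)\|$ is the extremal length of $\lambda$. The \emph{Thurston map} $\phi_T$ sends $\lambda$ to the Schwarzian derivative, relative to the Fuchsian uniformization, of the unique $\CP^1$ structure on $X$ with grafting lamination $\lambda$ \cite{KT,SW}.

Dumas \cite[Thm.~1.1]{D07} proved that
\begin{equation}\label{eqn:dumas}
\|2\phi_T(\lambda)+\phi_F(\lambda)\|\le C(X)\left(1+\sqrt{\|\phi_F(\lambda)\|}\right).
\end{equation}
In \cite[\S12]{D07} he asked whether the left side is bounded independently of $\lambda$, and raised the issue of the dependence on $X$. To address both points, put
\[
\D_X(E)=\max\bigl\{\|2\phi_T(\lambda)+\phi_F(\lambda)\| : \lambda\in\ML(S),\ \|\phi_F(\lambda)\|\le E\bigr\},
\]
and let $\D_g(E)$ be the supremum of $\D_X(E)$ over all $X$ of genus $g$. We determine both functions up to multiplicative constants.

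\begin{thm}\label{thm:fixed}
For every $X$ there are constants $c(X),C(X)>0$ such that for all $E>0$,
\[
c(X)\,\frac{\sqrt E}{\log(2+E)}\le \D_X(E)\le C(X)\,\frac{\sqrt E}{\log(2+E)}.
\]
\end{thm}

So \eqref{eqn:dumas} can be improved by exactly one logarithm, and Dumas's question has a negative answer on every $X$. Half of this logarithm survives when $X$ varies.

\begin{thm}\label{thm:uniform}
There are absolute constants $c,C>0$ such that for all $g\ge2$ and $E>0$, with $\chi=2-2g$,
\[
c\,\sqrt{\frac{|\chi|E}{\log(2+E/|\chi|)}}\le \D_g(E)\le C\,\sqrt{\frac{|\chi|E}{\log(2+E/|\chi|)}}.
\]
\end{thm}

\boldpoint{Earlier work.} We know of no previous improvement of \eqref{eqn:dumas} valid on all of $\ML(S)$. Norms of the Schwarzian are compared with the size of the grafting lamination in \cite{BBB,BB,BT}. Baba \cite[\S4]{Baba} uses maximal disks to show that, far from the zeros of the Schwarzian, the grafting lamination is locally close to its foliation. Our Lemma \ref{lem:exp} is a quantitative form of that comparison. Ott, Swoboda, Wentworth and Wolf \cite{OSWW} obtain refined asymptotics along rays of Schwarzians with simple zeros. Multiple zeros are known to play a special role for limits of holonomy representations, by work of Dumas \cite{D17} and of Cao and Tan \cite{CT}.

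\boldpoint{Maps to trees.} The upper bounds build on the framework of \cite{D06,D07}. The Schwarzian is close to the grafting differential. The latter differs from $\phi_F(\lambda)$ by an amount controlled by the gradient of the distance $\delta$ between two maps to the dual tree of $\lambda$. Convexity of energy \cite{KS} bounds $\int|\nabla\delta|^2$, and this is the source of the square root in \eqref{eqn:dumas}. We replace convexity by a differential inequality for $\delta$ that takes the negative curvature of the Thurston metric into account. It shows that most of the energy of $\delta$ lies near $2|\chi|$ points, where it contributes little to the $L^1$ norm.

\boldpoint{Colliding zeros.} For the lower bounds we compute intersection numbers of $\lambda$ from $q=-2\phi_T(\lambda)$. They are the imaginary periods of $\sqrt q$, corrected by the classical second term of the WKB expansion. If a curve passes between two zeros whose $|q|$-distance is large but fixed, the correction does not tend to zero as $q\to\infty$. The periods of $\sqrt{\phi_F(\lambda)}$ have no such correction, so the two differentials must differ.

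\boldpoint{Applications.} The difference $2\phi_T+\phi_F$ has an explicit limit in every direction with simple zeros (Theorem \ref{thm:generic}). This is in line with \cite{OSWW} and with WKB predictions such as those of \cite[\S5.3]{GW}. We also obtain the optimal form of Dumas's comparison between Fuchsian centers and Jenkins--Strebel differentials (Theorem \ref{thm:fuchsian}).

\boldpoint{Outline of the paper.}
\sboldpoint{\S\S\ref{sec:background}--\ref{sec:projection}} recall the Thurston metric and reduce the upper bounds to estimates for the grafting differential.
\sboldpoint{\S\S\ref{sec:tree}--\ref{sec:upper}} prove those estimates.
\sboldpoint{\S\S\ref{sec:periods}--\ref{sec:colliding}} establish the period formula and construct the extremal examples.
\sboldpoint{\S\ref{sec:proof}} proves Theorems \ref{thm:fixed} and \ref{thm:uniform}.
\sboldpoint{\S\ref{sec:applications}} contains the applications.

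\boldpoint{Notational conventions.} Throughout,
\[
q=-2\phi_T(\lambda),\qquad \phi=\phi_F(\lambda),\qquad A=2\pi|\chi|,
\]
and $E=\|\phi\|$ when a lamination has been fixed. Constants $c,C$ and those implied by $O(\cdot)$ are absolute unless we say otherwise.

\section{Grafting and the Thurston metric}\label{sec:background}

General references for this section are \cite{KT,KP,D09}. Weighted multicurves are dense in $\ML(S)$, and in \S\S\ref{sec:background}--\ref{sec:upper} we take $\lambda\neq0$ to be one.

The projective structure with lamination $\lambda$ is obtained by cutting a hyperbolic surface along the geodesics of $\lambda$ and inserting flat cylinders whose heights are the weights. The resulting \emph{Thurston metric} $\rho$ is a conformal metric of class $C^{1,1}$ on $X$. We call the union of the closed cylinders the \emph{flat part} and denote its area by $\ell$. Its complement $H$ has curvature $-1$ and area $A$. The closed geodesics of the cylinders, and their lifts to $\tilde X$, are the \emph{leaves}. The \emph{grafting differential} $\Phi$ vanishes on $H$. On the flat part it is the quadratic differential with $|\Phi|=\rho^2$ whose horizontal trajectories are the leaves.

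A \emph{round disk} in $\tilde X$ is a domain mapped bijectively by the developing map $f$ onto a round disk of $\CP^1$. At each point $x$, the metric $\rho$ is the minimum of the hyperbolic metrics of the round disks containing $x$. The minimum is attained by the \emph{maximal disk} $D_x$. If $x$ lies on a leaf, that leaf is a complete hyperbolic geodesic of $D_x$. If its image has endpoints $a_1,a_2\neq\infty$, then at $x$
\begin{equation}\label{eqn:Phi}
\Phi=\Bigl(d\log\frac{f-a_1}{f-a_2}\Bigr)^2 .
\end{equation}

Let $\rho_0$ be the hyperbolic metric of $X$. Since $\rho^2$ is subharmonic in each chart, the Schwarz lemma and the mean value inequality give
\begin{equation}\label{eqn:rho}
\rho_0^2\le\rho^2\le C(X)(A+\ell)\rho_0^2 .
\end{equation}

The differential $\phi$ has one horizontal cylinder for each curve of $\lambda$, of height equal to the weight. Each closed trajectory is at least as long in $\rho$ as a homotopic leaf. Hence $\ell\le\int\rho|\phi|^{1/2}\le\sqrt{(A+\ell)E}$, an inequality of Tanigawa \cite{Tan}, and so
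\begin{equation}\label{eqn:length}
\ell\le E+\sqrt{AE}.
\end{equation}

\section{Projection of the Schwarzian}\label{sec:projection}

Put $\sigma=\log(\rho/\rho_0)\ge0$. In a local coordinate, Dumas's decomposition \cite[Thm.~7.1]{D07} says that almost everywhere
\begin{equation}\label{eqn:decomposition}
q=\Phi-4\rho_0^2\,\partial_z(\rho_0^{-2}\sigma_z)\,dz^2+4\sigma_z^2\,dz^2 .
\end{equation}
We remove the second-order term by projecting to $Q(X)$.

\begin{lem}\label{lem:projection}
We have $\|q-\phi\|\le3\|\Phi-\phi\|+\frac32A\log(1+\ell/A)$.
\end{lem}

\begin{proof}
Let $P$ be the orthogonal projection onto $Q(X)$ for the product $\int\psi_1\overline{\psi_2}\rho_0^{-2}$. On $\tilde X=\DD$ it has kernel $\frac3\pi(1-|w|^2)^2(1-z\bar w)^{-4}$, and its norm on $L^1$ is at most $3$ \cite[Ch.~III]{Kra}. For $\psi\in Q(X)$, Stokes' theorem gives $\int\partial_z(\rho_0^{-2}\sigma_z)\overline\psi=0$. Hence
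\[
q-\phi=P\bigl(\Phi-\phi+4\sigma_z^2\,dz^2\bigr).
\]
The curvature equation is $4\sigma_{z\bar z}=1_H\rho^2-\rho_0^2$. Integration by parts and Jensen's inequality give
\[
\|4\sigma_z^2\,dz^2\|=\int_X\sigma\rho_0^2-\int_H\sigma\rho^2
\le\frac A2\log\Bigl(\frac1A\int_Xe^{2\sigma}\rho_0^2\Bigr)=\frac A2\log\Bigl(1+\frac\ell A\Bigr).\qedhere
\]
\end{proof}

\section{Two maps to the dual tree}\label{sec:tree}

In \S\S\ref{sec:tree}--\ref{sec:upper}, distances, gradients and integrals of functions on $X$ refer to $\rho$.

Let $T$ be the metric tree dual to the lift of $\lambda$. There are two equivariant Lipschitz maps $u,h:\tilde X\to T$. The \emph{co-collapsing map} $u$ of \cite{D06} sends each leaf to a point, and each component of the preimage $\tilde H$ of $H$ to a vertex. The map $h$ is the projection along the horizontal trajectories of $\phi$. The function
\[
\delta=d_T(u,h)
\]
descends to a Lipschitz function on $X$.

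\begin{lem}\label{lem:pointwise}
We have $\|\Phi-\phi\|\le\int_X\bigl(2|\nabla\delta|+|\nabla\delta|^2\bigr)$.
\end{lem}

\begin{proof}
Consider a point outside $\partial H$ and the critical graph of $\phi$. Nearby, $h$ takes values in one open edge, and $u$ is constant or takes values in one open edge. So $\delta=|a+\im\int(\sqrt\Phi-\sqrt\phi)|$ for a constant $a$ and suitable branches. Almost everywhere, then, $|\sqrt\Phi-\sqrt\phi|=\rho|\nabla\delta|$ and $|\sqrt\Phi+\sqrt\phi|\le\rho(2+|\nabla\delta|)$. Multiply and integrate.
\end{proof}

Define $\nu=\tanh\dist(\cdot,\partial H)$ on $H$, and $\nu=0$ elsewhere.

\begin{thm}\label{thm:key}
If $\eta\ge0$ is Lipschitz on $X$ and vanishes wherever $\delta$ does, then
\begin{equation}\label{eqn:key}
\int_X\langle\nabla\delta,\nabla\eta\rangle+\int_H\nu\eta\le\int_H|\nabla\eta| .
\end{equation}
\end{thm}

\begin{proof}
We define a vector field $V$ on $\{\delta>0\}$. On the flat part set $V=0$. If $x$ lies in a component $\Omega$ of $\tilde H$, the first edge of the segment from $u(x)$ to $h(x)$ corresponds to a side $e$ of $\Omega$. This side is locally constant in $x$, and we set $V=\nabla\dist(\cdot,e)$. Inside $\Omega$ we have $|V|=1$ and $\dv V=\tanh\dist(\cdot,e)\ge\nu$.

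We claim that, as distributions on $\{\delta>0\}$,
\begin{equation}\label{eqn:div}
\dv(\nabla\delta+V)\ge\nu .
\end{equation}
Suppose $\delta(x_0)>0$. Choose $p\in T$, not a vertex, strictly between $u(x_0)$ and $h(x_0)$. Near $x_0$ we have $\delta=d_T(u,p)+d_T(h,p)$.

The function $d_T(h,p)$ is subharmonic near $x_0$. Indeed, it is harmonic off the critical graph. Across an edge of that graph it has the form $a\pm y$ or $a+|y|$, where $y$ is the vertical coordinate. The zeros of $\phi$ are removable.

Now consider $N=\nabla d_T(u,p)+V$. On a flat strip, $N$ is the parallel unit field perpendicular to the leaves and pointing away from $u^{-1}(p)$. On $\Omega$ it equals $V$, and $e$ is the side facing $u^{-1}(p)$. Thus $N$ is continuous across $e$. Across any other side of $\Omega$, its outward normal component jumps from a value at most $1$ to the value $1$, which contributes a nonnegative measure to the divergence. So $\dv N\ge\nu$, and \eqref{eqn:div} follows.

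Test \eqref{eqn:div} against $(\eta-\epsilon)_+$, which has compact support in $\{\delta>0\}$. Use $|V|\le1_H$ and let $\epsilon\to0$.
\end{proof}

The term containing $\nu$ lets us bound $\delta$ itself.

\begin{lem}\label{lem:moments}
For each integer $k\ge0$,
\[
\int_X\delta^k|\nabla\delta|^2\le\int_H\delta^k\le C(k)A.
\]
In particular $\int_X|\nabla\delta|^2\le A$.
\end{lem}

\begin{proof}
Complete the support of $\lambda$ to a maximal lamination. This divides $H$, up to a null set, into $2|\chi|$ ideal triangles. On each of them $\nu$ is at least the hyperbolic tangent of the distance to the sides. For Lipschitz $F\ge0$ it follows that
\begin{equation}\label{eqn:poincare}
\int_HF\le C\int_H\bigl(|\nabla F|+\nu F\bigr).
\end{equation}
To see this, remove from a triangle three cusps isometric to $\{0<x<1,\ y>2\}$ in the upper half-plane. On the remainder use the Poincar\'e and trace inequalities. In each cusp use
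\[
\int_2^\infty F\,y^{-2}dy\le\tfrac12F(x,2)+\int_2^\infty|F_y|\,y^{-1}dy .
\]

Let $I_k=\int_X\delta^k|\nabla\delta|^2$ and $M_k=\int_H\delta^k$. Taking $\eta=\delta^{k+1}/(k+1)$ in \eqref{eqn:key} gives
\[
I_k+\frac1{k+1}\int_H\nu\delta^{k+1}\le\int_H\delta^k|\nabla\delta|\le\sqrt{I_kM_k}.
\]
Hence $I_k\le M_k$, and every term in this display is at most $M_k$. Now \eqref{eqn:poincare} gives $M_{k+1}\le2C(k+1)M_k$. Since $M_0=A$, the lemma follows by induction.
\end{proof}

\section{Concentration of energy}\label{sec:energy}

Let $r$ be the distance in $X$ to the set of centers of the $2|\chi|$ ideal triangles, and put $W=\log(2+r)$. An ideal triangle has inradius greater than $1/2$, so $\{r\le1/2\}\subset H$. As in \cite[\S10]{D07}, the area of a triangle outside a ball about its center decays exponentially with the radius. Therefore
\begin{equation}\label{eqn:tail}
\int_H(1+r)^2\le CA .
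\end{equation}

We use geodesic polar coordinates $(\vartheta,r)$ about the nearest center. Here $\vartheta$ ranges over the unit tangent circles at the centers, of total length $2A$, and $0<r<r_\vartheta$, where $r_\vartheta$ is the last time at which the geodesic minimizes distance to the set of centers. These coordinates cover $X$ up to a null set. The radial geodesics meet the geodesics $\partial H$ transversely, so the usual Jacobi equation applies. The area element is $J\,dr\,d\vartheta$, where
\[
J''=1_HJ,\qquad J(0)=0,\qquad J'(0)=1 .
\]
By Sturm comparison, $J'\le J\coth r$.

Let $\mu_\vartheta$ be the measure on $[0,r_\vartheta)$ that is the sum of a unit mass at $0$ and $1_HJ\,ds$. Then $J(r)=\int(r-s)_+\,d\mu_\vartheta(s)$. The measure $d\mu=d\mu_\vartheta(s)\,d\vartheta$ has total mass $3A$, and
\begin{equation}\label{eqn:sectors}
\int_XF=\int d\mu(\vartheta,s)\int_s^{r_\vartheta}F(\vartheta,r)(r-s)\,dr .
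\end{equation}
In particular, for a nonnegative function of $r$ alone,
\begin{equation}\label{eqn:growth}
\int_XF(r)\le3A\int_0^\infty F(r)\,r\,dr .
\end{equation}

\begin{lem}\label{lem:hardy}
For Lipschitz $F\ge0$ on $X$,
\[
-\int_X\langle\nabla W,\nabla F\rangle\le C\Bigl(A+\int_HF^2+\int_X|\nabla F|^2\Bigr).
\]
\end{lem}

\begin{proof}
Use a cutoff in $r$ to split $F$ into a part supported in $\{r\le1/2\}$ and a part vanishing on $\{r\le1/4\}$. The first contributes at most $C\int_H(F+|\nabla F|)$ to the left side. The second has energy at most $C(\int_HF^2+\int_X|\nabla F|^2)$. So we may assume that $F=0$ on $\{r\le1/4\}$.

Apply \eqref{eqn:sectors} and integrate by parts along each ray. The boundary term at $r_\vartheta$ is nonpositive, so
\[
-\int_X\langle\nabla W,\nabla F\rangle=-\int d\mu\int_s^{r_\vartheta}\frac{r-s}{2+r}F'(r)\,dr
\le\int d\mu\int_s^{r_\vartheta}\frac{2+s}{(2+r)^2}F(r)\,dr .
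\]
The inequality $|F'(\tau)|\le(1+\tau-s)^{-1}+(1+\tau-s)F'(\tau)^2$ gives
\[
F(r)\le F(s)+\log(2+r)+\int_s^{r_\vartheta}(1+\tau-s)F'(\tau)^2\,d\tau .
\]
The kernel $(2+s)/(2+r)^2$ is a probability density on $[s,\infty)$, for which $\log(2+r)$ has mean $1+\log(2+s)$. We obtain the upper bound
\[
\int\bigl(F(s)+1+\log(2+s)\bigr)\,d\mu+\iint(J'+J)(F')^2\,dr\,d\vartheta .
\]
The first term is at most $\int_HF+CA$, by \eqref{eqn:tail}. The second is at most $(1+\coth\frac14)\int_X|\nabla F|^2$.
\end{proof}

\begin{thm}[energy concentration]\label{thm:energy}
We have $\int_XW|\nabla\delta|^2\le CA$.
\end{thm}

\begin{proof}
Taking $\eta=W\delta$ in \eqref{eqn:key} gives
\[
\int_XW|\nabla\delta|^2\le-\frac12\int_X\langle\nabla W,\nabla\delta^2\rangle+\int_H\bigl(W|\nabla\delta|+\delta\bigr).
\]
The first term is at most $CA$, by Lemma \ref{lem:hardy} and the cases $k=2,4$ of Lemma \ref{lem:moments}. So is the second, by the Cauchy--Schwarz inequality, \eqref{eqn:tail} and the cases $k=0,1$.
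\end{proof}

\section{Bounds for the grafting differential}\label{sec:upper}

\begin{thm}\label{thm:grafting}
If $E\ge A$, then
\[
\|\Phi-\phi\|\le C\sqrt{\frac{AE}{\log(2+E/A)}}
\qquad\text{and}\qquad
\|\Phi-\phi\|\le C(X)\frac{\sqrt E}{\log E}.
\]
\end{thm}

\begin{proof}
By Lemmas \ref{lem:pointwise} and \ref{lem:moments}, it suffices to prove these bounds for $\int_X|\nabla\delta|$. By \eqref{eqn:length}, $X$ has area at most $3E$.

Put $n=E/A$. By \eqref{eqn:growth} the set $\{r\le n^{1/4}\}$ has area at most $\frac32A\sqrt n$. Hence
\[
\int_XW^{-1}\le CA\sqrt n+\frac{3E}{\log(2+n^{1/4})}\le\frac{CE}{\log(2+n)} .
\]
The first bound follows from Theorem \ref{thm:energy} and the Cauchy--Schwarz inequality.

For the second we use truncation, as in the theory of elliptic equations with measure data \cite{BG}. In the rest of the proof constants depend on $X$. Put $t=\sqrt E$ and $L=\log t>1$. Let $\xi$ equal $0$ for $r\le t^{1/4}$, equal $1$ for $r\ge t^{1/2}$, and be affine in $\log r$ in between. By \eqref{eqn:growth}, Theorem \ref{thm:energy} and \eqref{eqn:tail}, respectively,
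\begin{equation}\label{eqn:cutoff}
\int_X|\nabla\xi|^2\le\frac CL,\qquad
\int_X\xi^2|\nabla\delta|^2\le\frac CL,\qquad
\int_H\xi^2\le\frac C{\sqrt t}\le\frac{C'}{L^2}.
\end{equation}

For $a\ge0$ and $\tau\ge1/L$, let $F=\min\{(\delta-a)_+,\tau\}$. Taking $\eta=\xi^2F$ in \eqref{eqn:key} gives
\[
\int_X\xi^2|\nabla F|^2\le2\tau\int_X\xi|\nabla\xi|\bigl(|\nabla\delta|+1_H\bigr)+\frac12\int_H\xi^2\bigl(|\nabla F|^2+1\bigr).
\]
By \eqref{eqn:cutoff}, for every interval $I$ of length $\tau\ge1/L$ we therefore have
\begin{equation}\label{eqn:levels}
\int_{\{\delta\in I\}}\xi^2|\nabla\delta|^2\le\frac{C\tau}L .
\end{equation}

Let $m$ be a median of $\delta$ with respect to $\rho_0$-area. For $1/L\le\tau\le1$, consider the two functions $\xi\min\{(\pm(\delta-m))_+,\tau\}$. Each vanishes on at least half of $(X,\rho_0)$. By \eqref{eqn:cutoff} and \eqref{eqn:levels}, each has energy at most $C\tau/L$. Energy is conformally invariant, so the Sobolev--Poincar\'e inequality on $(X,\rho_0)$ bounds the $\rho_0$-integrals of their fourth powers by $C\tau^2/L^2$. With \eqref{eqn:rho} this yields
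\begin{equation}\label{eqn:distribution}
\area_\rho\{\xi=1,\ |\delta-m|\ge\tau\}\le\frac{Ct^2}{\tau^2L^2}.
\end{equation}

Now we cover $X$ by the following sets and apply the Cauchy--Schwarz inequality on each.
\begin{itemize}
\item The set $\{\xi<1\}$ has area at most $Ct$ by \eqref{eqn:growth}, and the set $\{\xi=1,\ |\delta-m|\ge1\}$ has area at most $Ct^2/L^2$. Since $\delta$ has energy at most $A$, they contribute at most $Ct/L$ to $\int|\nabla\delta|$.
\item On $\{\xi=1,\ |\delta-m|<1/L\}$ the energy is at most $C/L^2$ by \eqref{eqn:levels}. The contribution is at most $Ct/L$.
\item Let $\tau=2^j/L\le1$ with $j\ge0$. By \eqref{eqn:levels} and \eqref{eqn:distribution}, the set $\{\xi=1,\ \tau\le|\delta-m|<2\tau\}$ contributes at most $C2^{-j/2}t/L$.
\end{itemize}
Summing gives $\int_X|\nabla\delta|\le Ct/L$.
\end{proof}

\section{Intersection numbers and periods}\label{sec:periods}

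Let $\gamma$ be a piecewise smooth curve avoiding the zeros of $\psi\in Q(X)$, and let $0\le\theta<1$. We call $\gamma$ \emph{$\theta$-transverse} for $\psi$ if there is a continuous branch of $\sqrt\psi$ along it with $\im\sqrt\psi(\gamma')>\theta|\sqrt\psi(\gamma')|$. For a closed curve the branch must close up. We always use this branch. A closed curve transverse to a measured foliation realizes its intersection number \cite[Exp.~5]{FLP}, so
\begin{equation}\label{eqn:height}
i(\lambda,\gamma)=\im\int_\gamma\sqrt\phi\qquad\text{if $\gamma$ is closed and $0$-transverse for $\phi$.}
\end{equation}

We seek a corresponding formula in terms of $q\ne0$. Let $R(x)$ be the $|q|$-distance from $x$ to the zeros of $q$. Let $\Sch_q$ be the Schwarzian of a natural coordinate $\zeta=\int\sqrt q$ relative to the uniformizing coordinate. It is a meromorphic quadratic differential on $X$, unchanged when $q$ is rescaled. The flat disk of radius $R(x)$ about a lift of $x$ embeds in $\tilde X=\DD$. The Kraus--Nehari bound for univalent maps \cite{Neh} therefore gives (compare \cite{D17})
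\begin{equation}\label{eqn:nehari}
|\Sch_q/q|\le6R^{-2}.
\end{equation}

\begin{thm}[period formula]\label{thm:period}
For each $\theta\in(0,1)$ there is $R_0(\theta)$ with the following property. For any $X$ and any nonzero $\lambda\in\ML(S)$, if a closed curve $\gamma$ is $\theta$-transverse for $q$ and $R>R_0(\theta)$ along $\gamma$, then
\[
\left|\,i(\lambda,\gamma)-\im\int_\gamma\Bigl(\sqrt q+\frac{\Sch_q}{\sqrt q}\Bigr)\right|\le C\int_\gamma R^{-3}|q|^{1/2}.
\]
\end{thm}

The geometric part of the proof is the next lemma.

\begin{lem}[exponential charts]\label{lem:exp}
Let $\lambda$ be a weighted multicurve and let $L$ be sufficiently large. Suppose that the rectangle $\{|\re w|\le L+3,\ |\im w|\le15\}$ is conformally embedded in $\tilde X$, and that a developing map equals $e^w$ on it. Then on $\{|w|\le3\}$ we have $\rho=(1+O(e^{-L}))|dw|$. At points of this disk in the flat part, $\Phi=(1+O(e^{-L}))\,dw^2$.
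\end{lem}

\begin{proof}
After a translation, we may work at the point $x$ where $w=0$, in the rectangle $B=\{|\re w|\le L,\ |\im w|\le12\}$. Use the developing map $f=\coth(w/2)$, so that $f(x)=\infty$. The half-planes $\pm\re w\ge L$ correspond under $\coth(w/2)$ to closed disks $\Delta_\pm\ni\pm1$ of diameter $O(e^{-L})$.

The complement of $f(D_x)$ is a closed Euclidean disk $K$, say of radius $a$. Since $1/f=w/2+O(w^3)$, we have $\rho=a|dw|$ at $x$. The disk $\{|f|>1+Ce^{-L}\}$ lifts to a round disk in $B$, so $a\le1+Ce^{-L}$.

We claim that $K$ meets both $\Delta_+$ and $\Delta_-$. Suppose it misses $\Delta_-$. Then some Euclidean ray from $-1$ misses $K\cup\Delta_+$. Form a loop that follows this ray from $\infty$ to $\partial\Delta_-$, goes once around $\partial\Delta_-$, and returns. It lies in $f(D_x)$, so its lift starting at $x$ is closed. But it also lifts to a path in $B$ from $0$ to $\pm2\pi i$, on which $|\im w|\le3\pi$. This is a contradiction, and the same argument applies to $\Delta_+$. Hence $a=1+O(e^{-L})$.

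Now let $x$ lie on a leaf. Its image consists of $\infty$ and two opposite radial rays, starting at antipodal points $a_0\pm v$ of $\partial K$. By \eqref{eqn:Phi}, $\Phi=v^2dw^2$ at $x$. The leaf is properly embedded in $\tilde X$, so both of its halves leave $B$. Its image under $e^w$ is a circular arc, so $|\im w|\le2\pi$ until they do. They therefore exit through vertical sides of $B$, and each ray meets $\Delta_+\cup\Delta_-$. The rays are at distance $2a$ from each other, so they meet different disks. Thus $v=\pm1+O(e^{-L})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
The hypotheses are open and both sides are continuous in $\lambda$, so we may assume that $\lambda$ is a weighted multicurve. Fix a point $x$ on a lift of $\gamma$. Write $R=R(x)$, and let $\zeta$ be the natural coordinate centered at $x$ with $d\zeta=\sqrt q$.

\emph{Step 1: an exponential chart.} Put $s=\Sch_q/q$. On $\{|\zeta|\le3R/4\}$ we have $s=O(R^{-2})$ and $s'=O(R^{-3})$, by \eqref{eqn:nehari} and Cauchy's estimate. By the chain rule, the Schwarzian of the developing map in the coordinate $\zeta$ is $-\frac12-s$. The developing maps are thus the ratios of independent solutions of $y''=(\frac14+\frac s2)y$.

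The function $y_\pm=\exp\bigl(\pm\int_0^\zeta(\frac12+m_\pm)\bigr)$ solves this equation provided that $\pm m_\pm'+m_\pm=\frac s2-m_\pm^2$. We solve these equations in the form
\[
m_\pm=I_\pm\Bigl(\frac s2-m_\pm^2\Bigr),\qquad
I_\pm v(\zeta)=\pm\int_{\mp R/2}^\zeta e^{\pm(\tau-\zeta)}v(\tau)\,d\tau .
\]
The operators $I_\pm$ have norm at most $21$ on bounded holomorphic functions on the rectangle $\{|\re\zeta|<R/2,\ |\im\zeta|<20\}$. For large $R$, the contraction principle gives solutions $m_\pm=O(R^{-2})$. One integration by parts shows that $m_\pm=s/2+O(R^{-3})$ for $|\zeta|\le1$.

Let $w=\log(y_+/y_-)$, with $w(0)=0$. Then $w'=1+m_++m_-=1+O(R^{-2})$ on the rectangle, so $w$ is injective there and $w-\zeta=O(R^{-1})$. Lemma \ref{lem:exp} therefore applies with $L=R/4$. Moreover
\begin{equation}\label{eqn:dw}
dw=\bigl(1+s+O(R^{-3})\bigr)\,d\zeta\qquad\text{for }|\zeta|\le1 .
\end{equation}

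\emph{Step 2: the transverse measure.} In the coordinate $w$ we have $\Delta\log\rho=1_H\rho^2$, and $\log\rho=O(e^{-L})$ on $\{|w|\le3\}$. Integrating against a bump function shows that $\tilde H\cap\{|w|<2\}$ has area $O(e^{-L})$.

On the flat part of $\{|w|<2\}$ choose the branch of $\sqrt\Phi$ close to $dw$. The bounded form $\im\sqrt\Phi$ is weakly closed, because its tangential component vanishes along $\partial H$. So it equals $dU$ for a Lipschitz function $U$ with $U(0)=0$. The gradient of $U-\im w$ is $O(e^{-L})$ on the flat part and bounded on $\tilde H$. Its $L^4$ norm is thus $O(e^{-L/4})$, and Morrey's inequality gives
\begin{equation}\label{eqn:U}
U=\im w+O(e^{-R/16})\qquad\text{for }|w|<2 .
\end{equation}

Replace $\gamma$ by a multiple if necessary, and divide it into arcs of $|q|$-length between $1/2$ and $1$. Apply \eqref{eqn:dw} and \eqref{eqn:U} at the initial point of each arc and add. This proves the desired estimate with $\int_\gamma\im\sqrt\Phi$ in place of $i(\lambda,\gamma)$.

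\emph{Step 3: no backtracking.} If $R_0(\theta)$ is large, then $\im\sqrt\Phi(\gamma')>0$ in the flat part. So the lift of $\gamma$ crosses every strip it meets monotonically.

Suppose that it enters a component of $\tilde H$ at $x$, and use the chart centered there. While it stays in the component, $U$ is constant and $\im w$ increases at rate at least $\theta/2$. By \eqref{eqn:U} it exits at a point $x'$ after length $O(e^{-R/16}/\theta)$. If $x$ and $x'$ lay on the same side, the arc of that side between them would be a shortest path, and so would stay in the chart. By Lemma \ref{lem:exp} it would have slope $O(e^{-L})$. This contradicts $\im w(x')\ge\frac\theta3|w(x')|>0$.

Thus $u$ maps the lift of $\gamma$ monotonically onto a line of $T$. The translation length along this line is $i(\lambda,\gamma)$, and it equals $\int_\gamma\im\sqrt\Phi$.
\end{proof}

Transverse curves are supplied by a lemma that goes back to Calabi \cite{Cal}. Suppose that $q_0\in Q(X)$ has a simple zero. Let $\Sigma$ be the compact connected double cover on which $\sqrt{q_0}$ is a holomorphic $1$-form, and let $\Sigma^\circ$ be the part lying over $\{q_0\ne0\}$. A path in $\Sigma^\circ$ is \emph{ascending} if $\im\sqrt{q_0}$ is positive on its tangent vectors. Its projection to $X$ is then $\theta$-transverse for some $\theta>0$.

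\begin{lem}\label{lem:calabi}
Any point of $\Sigma^\circ$ can be joined to any other by an ascending path. Ascending loops span $H_1(\Sigma^\circ,\R)$.
\end{lem}

\begin{proof}
The set reachable from a given point is open and nonempty. It is forward invariant under the straight-line flow in each upward direction. These flows are defined almost everywhere and preserve a finite area, so the set is invariant under them up to null sets. Using two independent directions, we see that it has full measure. Every point can be reached from an open set of points, and the first assertion follows.

Any loop is homotopic to a concatenation of ascending arcs and reversed ascending arcs. Replace each reversed arc by an ascending path with the same initial and final points. The result is an ascending loop, and each replacement adds the class of an ascending loop.
\end{proof}

\section{Colliding zeros}\label{sec:colliding}

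Consider surfaces $X_t$ and differentials $q_t=-2\phi_T(\lambda_t)\in Q(X_t)$, where $t\to\infty$. Write $\psi_t=\phi_F(\lambda_t)-q_t$.

\begin{lem}\label{lem:collision}
Let $\theta\in(0,1)$ and $\epsilon>0$, and let $b$ be sufficiently large in terms of $\theta$. Suppose that:
\begin{enumerate}
\item $X_t$ has a coordinate disk $\{|z|<2\epsilon\}$ in which
\[
q_t=-\bigl(t^2z^2+t\beta_t(z)\bigr)dz^2,
\]
where the $\beta_t$ are uniformly bounded and $|\beta_t(0)-b|\le b/10$;
\item $\gamma_t$ is a closed curve, $\theta$-transverse for $q_t$, consisting of the segment $[-\epsilon,\epsilon]$ and an arc on which $\min R\to\infty$ and $\int R^{-2}|q_t|^{1/2}\to0$.
\end{enumerate}
Then for all large $t$,
\begin{equation}\label{eqn:defect}
\frac1{4b}\le\im\int_{\gamma_t}\sqrt{q_t}-i(\lambda_t,\gamma_t)\le\frac1b,
\end{equation}
and consequently
\begin{equation}\label{eqn:alternative}
\max_{\gamma_t}\Bigl|\frac{\psi_t}{q_t}\Bigr|\ge\frac\theta2
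\qquad\text{or}\qquad
\int_{\gamma_t}\frac{|\psi_t|}{|q_t|^{1/2}}\ge\frac1{4b}.
\end{equation}
\end{lem}

\begin{proof}
Arguing by subsequences, we may assume that $\beta_t(0)\to b'$. In the coordinate $Z=\sqrt t\,z$ we have, uniformly for $|z|\le3\epsilon/2$,
\[
q_t=-\bigl(Z^2+b'+o(1+|Z|^2)\bigr)dZ^2 .
\]
Let $Z$ be a point of the real segment. For large $t$, the coefficient of $q_t$ has modulus comparable to $Z^2+b$ on the disk of radius $\frac14\sqrt{Z^2+b}$ about $Z$. Hence $R\ge c(Z^2+b)$ on the segment. So Theorem \ref{thm:period} applies when $b$ is large, and its error term is at most
\[
C\int_\R(Z^2+b)^{-5/2}dZ+o(1)=O(b^{-2})+o(1).
\]

The Schwarzian of the uniformizing coordinate with respect to $Z$ tends to zero locally uniformly, by the Kraus--Nehari bound on $\{|Z|<2\epsilon\sqrt t\}$. Computing the Schwarzian of $\int\sqrt{Z^2+b'}\,dZ$, we find that on the real axis
\[
\Sch_{q_t}\to\frac{2b'-3Z^2}{2(Z^2+b')^2}\,dZ^2,\qquad\sqrt{q_t}\to i\sqrt{Z^2+b'}\,dZ .
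\]
By \eqref{eqn:nehari}, the form $\Sch_{q_t}/\sqrt{q_t}$ is dominated on the segment by $C(Z^2+b)^{-3/2}|dZ|$, and its integral over the remaining arc tends to zero. Therefore
\[
\im\int_{\gamma_t}\frac{\Sch_{q_t}}{\sqrt{q_t}}\longrightarrow\re\int_\R\frac{3Z^2-2b'}{2(Z^2+b')^{5/2}}\,dZ=-\re\frac1{3b'} .
\]
Since $\frac1{3.3b}\le\re\frac1{3b'}\le\frac1{2.7b}$, this proves \eqref{eqn:defect} for large $b$.

Finally, suppose $|\psi_t/q_t|<\theta/2$ on $\gamma_t$. Then $\sqrt{q_t+\psi_t}$ has a branch within $|\psi_t|/|q_t|^{1/2}$ of $\sqrt{q_t}$, and $\gamma_t$ is $0$-transverse for $q_t+\psi_t=\phi_F(\lambda_t)$. Now \eqref{eqn:height} and \eqref{eqn:defect} give the second alternative in \eqref{eqn:alternative}.
\end{proof}

\boldpoint{A fixed surface.} Fix $X$ and a point $p\in X$, taken to be a Weierstrass point if $g=2$. The linear system $|2K_X-2p|$ has no base points: its degree is at least $2g$ if $g\ge3$, and it equals $|K_X|$ if $g=2$. By Bertini's theorem, some $q_0\in Q(X)$ has a double zero at $p$ and $4g-6$ simple zeros. Choose a coordinate disk $\{|z|<2\epsilon\}$ about $p$, relatively compact in a larger one, in which $q_0=-z^2dz^2$. Choose $q_1\in Q(X)$ equal to $-dz^2$ at $p$.

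By Lemma \ref{lem:calabi}, there is an ascending path from the point over $z=\epsilon$ where $\sqrt{q_0}=iz\,dz$ to the point over $z=-\epsilon$ where $\sqrt{q_0}=-iz\,dz$. Let $\gamma$ be the segment $[-\epsilon,\epsilon]$ followed by the projection of this path. The perturbation $\kappa_t$ below will be needed only in \S\ref{sec:applications}.

\begin{lem}\label{lem:fixed-example}
Fix $b$ sufficiently large, and let
\[
q_t=t^2q_0+t(bq_1+\kappa_t),\qquad\kappa_t\in Q(X),\quad\|\kappa_t\|\le\sqrt b .
\]
For all large $t$, \eqref{eqn:defect} holds with $\gamma_t=\gamma$, and $\|\psi_t\|\ge c(X,b)\,t/\log t$.
\end{lem}

\begin{proof}
Condition (1) of Lemma \ref{lem:collision} holds when $b$ is large. On the arc we have $\sqrt{q_t}=t\sqrt{q_0}\,(1+o(1))$, the length is $O(t)$, and $R\ge ct$. Here and below constants may depend on $X$ and $b$. On the segment, the branch $i\sqrt{t^2z^2+t\beta_t}\,dz$ shows $\frac12$-transversality for large $t$. The branches agree at $z=\pm\epsilon$. So (2) holds for large $t$, with $\theta$ independent of $b$.

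We have $|\psi_t|\le C\|\psi_t\|\rho_0^2$, since $Q(X)$ is finite-dimensional. On $\gamma$ we have $|q_t|\ge ct\rho_0^2$, so $|\psi_t/q_t|\le C\|\psi_t\|/t$. Also
\[
\int_\gamma\frac{|\psi_t|}{|q_t|^{1/2}}\le C\|\psi_t\|\Bigl(\frac1t+\int_{-\epsilon}^\epsilon\frac{dz}{\sqrt{t^2z^2+bt}}\Bigr)\le C\|\psi_t\|\frac{\log t}t .
\]
Either alternative in \eqref{eqn:alternative} gives the claim.
\end{proof}

\boldpoint{Degenerating surfaces.} Long cylinders amplify the effect. Let $X_t$ be the genus two curve
\[
y^2=(x^2-t^{-2})(1-x^2)(1-t^{-2}x^2),
\qquad\text{and let}\qquad
q_t=-\bigl(t^2(1-x^2)+bt\bigr)\frac{dx^2}{y^2}.
\]

\begin{lem}\label{lem:degenerate-example}
For a suitable absolute constant $b$ and all large $t$, we have $\|q_t\|\le Ct^2\log t$ and $\|\psi_t\|\ge ct$.
\end{lem}

\begin{proof}
The automorphism $(x,y)\mapsto(-x,y)$ preserves $q_t$. The bijections $\phi_T$ and $\phi_F$ commute with automorphisms, so it also preserves $\psi_t$. The invariant elements of $Q(X_t)$ are those of the form $(a_0+a_2x^2)\,dx^2/y^2$, and
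\begin{equation}\label{eqn:norms}
c\,(|a_0|+|a_2|)\log t\le\Bigl\|(a_0+a_2x^2)\frac{dx^2}{y^2}\Bigr\|\le C\,(|a_0|+|a_2|)\log t .
\end{equation}
Indeed, $|y|^2$ is comparable to $|x|^2$ for $2/t<|x|<1/2$ and to $|x|^4$ for $2<|x|<t/2$. On a circle about $0$, the mean of $|a_0+a_2x^2|$ is comparable to $|a_0|+|a_2x^2|$. The remaining regions contribute $O(|a_0|+|a_2|)$. This proves \eqref{eqn:norms}, and with it the bound on $\|q_t\|$.

Near the branch point over $x=1$ define a coordinate $z$ by
\[
\frac{z^2}2=\int_x^1\frac{d\tau}{\sqrt{(\tau^2-t^{-2})(1-t^{-2}\tau^2)}} .
\]
As $t\to\infty$ we have $x\to e^{-z^2/2}$ on a fixed disk. Condition (1) of Lemma \ref{lem:collision} holds, with $\beta_t=bz^2/(1-x^2)\to bz^2/(1-e^{-z^2})$.

Let $\gamma_t$ be the preimage of $[1/t,1]$. It is a closed vertical trajectory of $q_t$, of length $O(t\log t)$. The zeros of $q_t$ lie over $x^2=1+b/t$. Outside the segment $[-\epsilon,\epsilon]$, the curve is separated from them by the preimage of a fixed annulus in $\{|x|<1\}$, on which $|q_t|\ge ct^2|dx|^2$. So $R\ge ct$ there, and (2) holds with $\theta=1/2$.

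Write $\psi_t=(a_0+a_2x^2)\,dx^2/y^2$ and $M=|a_0|+|a_2|$. On $\gamma_t$ we have $|\psi_t/q_t|\le M/(bt)$, and
\[
\int_{\gamma_t}\frac{|\psi_t|}{|q_t|^{1/2}}\le2M\int_{1/t}^1\frac{dx}{|y|\sqrt{t^2(1-x^2)+bt}}\le CM\frac{\log t}t .
\]
By \eqref{eqn:alternative}, $M\ge ct/\log t$. Now apply \eqref{eqn:norms}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:fixed} and \ref{thm:uniform}]
Both bounds are comparable to increasing functions of $E$, so it suffices to estimate $\|q-\phi\|$ when $\|\phi\|=E$. By continuity we may take $\lambda$ to be a weighted multicurve.

If $E\le A$, then $\ell\le2\sqrt{AE}$ by \eqref{eqn:length}. Since $\|\Phi\|=\ell$, Lemma \ref{lem:projection} gives
\[
\|q-\phi\|\le3(\ell+E)+\tfrac32\ell\le12\sqrt{AE},
\]
which implies both bounds. If $E\ge A$, then $\ell\le2E$, and the same lemma gives
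\[
\|q-\phi\|\le3\|\Phi-\phi\|+\tfrac32A\log(1+2E/A).
\]
Both bounds now follow from Theorem \ref{thm:grafting}.
\end{proof}

\begin{proof}[Proof of the lower bounds]
The upper bound just proved gives $\|\phi\|\le\|q\|+C\sqrt{A\|\phi\|}$, and hence
\begin{equation}\label{eqn:norm-comparison}
\|\phi\|\le2\|q\|+CA .
\end{equation}

Fix $X$, and let constants depend on it for the moment. Lemma \ref{lem:fixed-example} with $\kappa_t=0$ shows that $\D_X(Ct^2)\ge ct/\log t$ for all large $t$. This proves Theorem \ref{thm:fixed} for large $E$.

For small $E$, let $\lambda$ be a multiple of a fixed simple closed curve. Since $\rho\ge\rho_0$, we have $\ell\ge c\sqrt E$. By \cite[Thm.~2.10]{BBB},
\[
\ell\le4\pi|\chi|\,\sup_X\frac{|\phi_T(\lambda)|}{\rho_0^2}\le C\|q\| .
\]
So $\D_X(E)\ge c\sqrt E-E$, which suffices for small $E$. The remaining compact range of $E$ is covered because $\D_X$ is nondecreasing.

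For Theorem \ref{thm:uniform}, first let $g=2$. Lemma \ref{lem:degenerate-example} and \eqref{eqn:norm-comparison} give $\D_2(Ct^2\log t)\ge ct$ for all large $t$. Thus $\D_2(E)\ge c\sqrt{E/\log E}$ for large $E$. For bounded $E$, apply Theorem \ref{thm:fixed} to one surface of genus two.

Finally, every surface of genus two has an unramified cover of degree $g-1$, which has genus $g$. The maps $\phi_T$ and $\phi_F$ commute with pullback, and pullback multiplies norms by the degree. Hence $\D_g(E)\ge(g-1)\D_2(E/(g-1))$, which gives the lower bound in every genus.
\end{proof}

\section{Applications: Simple zeros and Fuchsian centers}\label{sec:applications}

The difference $2\phi_T+\phi_F$ can become large only near directions with multiple zeros.

\begin{thm}\label{thm:generic}
Fix $X$. Let $\lambda_n\to\infty$ in $\ML(S)$, and suppose that $\phi_F(\lambda_n)/\|\phi_F(\lambda_n)\|$ converges to a differential $q_0$ with only simple zeros. Then $2\phi_T(\lambda_n)+\phi_F(\lambda_n)$ converges. The limit is the unique $\psi\in Q(X)$ for which $(\psi-2\Sch_{q_0})/\sqrt{q_0}$ has real periods on $\Sigma^\circ$.
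\end{thm}

\begin{proof}
Choose finitely many ascending loops $\gamma_j$ spanning $H_1(\Sigma^\circ,\R)$, and use the same names for their projections. For $q'$ near $q_0$ put $\Pi(q')=(\im\int_{\gamma_j}\sqrt{q'})_j$. The derivative of $\Pi$ at $q_0$ sends $\psi$ to the imaginary periods of $\psi/(2\sqrt{q_0})$. This form is holomorphic on $\Sigma$, so the derivative is injective.

Write $q_n,\phi_n$ for the differentials of $\lambda_n$, and let $t^2=\|\phi_n\|$. By Theorem \ref{thm:fixed}, $q_n/t^2\to q_0$. Comparing Theorem \ref{thm:period} with \eqref{eqn:height} gives
\[
t^2\bigl(\Pi(\phi_n/t^2)-\Pi(q_n/t^2)\bigr)\longrightarrow\Bigl(\im\int_{\gamma_j}\frac{\Sch_{q_0}}{\sqrt{q_0}}\Bigr)_j .
\]
Since $\Pi$ is a smooth immersion near $q_0$, the sequence $\phi_n-q_n$ is bounded, and each of its limit points $\psi$ has the stated property. Injectivity of the derivative shows that this property determines $\psi$.
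\end{proof}

For an integral multicurve $\alpha$, let $c_\alpha=\phi_T(2\pi\alpha)$ and $s_\alpha=\phi_F(2\pi\alpha)$. The $c_\alpha$ are the Schwarzians of the structures on $X$ with Fuchsian holonomy \cite{Gol}, called \emph{Fuchsian centers} in \cite{D07}. The $s_\alpha$ are Jenkins--Strebel differentials. The next result is the sharp form of \cite[Thm.~13.1]{D07}.

\begin{thm}\label{thm:fuchsian}
For every $X$, as $\alpha\to\infty$ through integral multicurves,
\[
0<\limsup\ \|2c_\alpha+s_\alpha\|\,\frac{\log\|s_\alpha\|}{\sqrt{\|s_\alpha\|}}<\infty .
\]
\end{thm}

\begin{proof}
Finiteness follows from Theorem \ref{thm:fixed}. For positivity, take $q_0,q_1,\gamma$ as in Lemma \ref{lem:fixed-example}, and finitely many ascending loops $\gamma_j$ spanning $H_1(\Sigma^\circ,\R)$. Constants may depend on these choices. Define $\lambda_t$ by $-2\phi_T(\lambda_t)=t^2q_0+tbq_1$.

The space $\ML(S)$ is covered by finitely many rational polyhedral cones of train track weights. On each, intersection with a fixed closed curve is homogeneous and piecewise linear, hence Lipschitz. (See \cite{FLP,PH}; a nonsimple curve is handled by passing to a finite cover, using \cite{Scott}.) So $\lambda_t$ is joined to some $2\pi\alpha_t$, with $\alpha_t$ integral, by a path along which the intersection numbers with $\gamma$ and the $\gamma_j$ vary by at most a constant independent of $t$ and $b$.

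For $\lambda$ on this path write $-2\phi_T(\lambda)=t^2q_0+t(bq_1+\kappa)$, with $\kappa=-k(z)\,dz^2$ near $p$. Initially $\kappa=0$. As long as $\|\kappa\|\le\sqrt b$, Theorem \ref{thm:period} and \eqref{eqn:defect} give, uniformly as $t\to\infty$ with $b$ fixed,
\begin{align*}
i(\lambda,\gamma_j)-i(\lambda_t,\gamma_j)&=\tfrac12\im\int_{\gamma_j}\frac\kappa{\sqrt{q_0}}+o(1),\\
i(\lambda,\gamma)-i(\lambda_t,\gamma)&=\tfrac12\re k(0)\,\log t+O_b(1).
\end{align*}
For the second line, note that on $1\le|Z|\le\epsilon\sqrt t$ the two square roots differ by
\[
\Bigl(\frac{ik(0)}{2|Z|}+O_b\bigl(|Z|^{-3}+t^{-1/2}\bigr)\Bigr)dZ,
\]
and the rest of $\gamma$ contributes $O_b(1)$. Thus for large $t$, the number $\re k(0)$ and the imaginary periods of $\kappa/\sqrt{q_0}$ on the $\gamma_j$ are bounded independently of $b$.

These real linear functionals determine $\kappa$. Indeed, the period of $\kappa/\sqrt{q_0}$ around a point over $p$ is $\pm2\pi k(0)$. If all the functionals vanish, then $k(0)=0$. In that case $\kappa/\sqrt{q_0}$ is holomorphic on $\Sigma$ with real periods, and so it is zero.

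Hence, for large $t$, the bound $\|\kappa\|\le\sqrt b$ implies $\|\kappa\|\le C_0$, with $C_0$ independent of $b$. Choose $b>C_0^2$. By continuity, $\|\kappa\|\le C_0$ along the whole path. Lemma \ref{lem:fixed-example} now applies at the endpoint and gives $\|2c_{\alpha_t}+s_{\alpha_t}\|\ge ct/\log t$. In particular $\alpha_t\to\infty$. Since $\|s_{\alpha_t}\|\le Ct^2$ by \eqref{eqn:norm-comparison}, the theorem follows.
\end{proof}

\begin{thebibliography}{OSWW}

\bibitem[Ba]{Baba} S.~Baba, \emph{Bers' simultaneous uniformization and the intersection of Poincar\'e holonomy varieties}, arXiv:2103.04499.

\bibitem[BG]{BG} L.~Boccardo and T.~Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. \textbf{87} (1989).

\bibitem[BBB]{BBB} M.~Bridgeman, J.~Brock and K.~Bromberg, \emph{Schwarzian derivatives, projective structures, and the Weil--Petersson gradient flow for renormalized volume}, Duke Math. J. \textbf{168} (2019); arXiv:1704.06021.

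\bibitem[BB]{BB} M.~Bridgeman and K.~Bromberg, \emph{Epstein surfaces, $W$-volume, and the Osgood--Stowe differential}, arXiv:2402.15065.

\bibitem[BT]{BT} M.~Bridgeman and M.~H.~Tee, \emph{Schwarzian bounds on bending in hyperbolic 3-manifolds}, arXiv:2509.12493.

\bibitem[Ca]{Cal} E.~Calabi, \emph{An intrinsic characterization of harmonic one-forms}, in Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969.

\bibitem[CT]{CT} S.~Cao and S.~Tan, \emph{Boundary fibers of the holonomy map for complex projective structures}, arXiv:2611.01928.

\bibitem[D1]{D06} D.~Dumas, \emph{Grafting, pruning, and the antipodal map on measured laminations}, J. Differential Geom. \textbf{74} (2006); erratum, \textbf{77} (2007).

\bibitem[D2]{D07} D.~Dumas, \emph{The Schwarzian derivative and measured laminations on Riemann surfaces}, Duke Math. J. \textbf{140} (2007); arXiv:math/0510365.

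\bibitem[D3]{D09} D.~Dumas, \emph{Complex projective structures}, in Handbook of Teichm\"uller Theory II, Eur. Math. Soc., 2009; arXiv:0902.1951.

\bibitem[D4]{D17} D.~Dumas, \emph{Holonomy limits of complex projective structures}, Adv. Math. \textbf{315} (2017); arXiv:1105.5102.

\bibitem[FLP]{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[GW]{GW} D.~Gaiotto and E.~Witten, \emph{Gauge theory and the analytic form of the geometric Langlands program}, arXiv:2107.01732.

\bibitem[Go]{Gol} W.~Goldman, \emph{Projective structures with Fuchsian holonomy}, J. Differential Geom. \textbf{25} (1987).

\bibitem[HM]{HM} J.~Hubbard and H.~Masur, \emph{Quadratic differentials and foliations}, Acta Math. \textbf{142} (1979).

\bibitem[KT]{KT} Y.~Kamishima and S.~P.~Tan, \emph{Deformation spaces on geometric structures}, in Aspects of Low Dimensional Manifolds, Kinokuniya, 1992.

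\bibitem[KS]{KS} N.~Korevaar and R.~Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. \textbf{1} (1993).

\bibitem[Kr]{Kra} I.~Kra, \emph{Automorphic Forms and Kleinian Groups}, Benjamin, 1972.

\bibitem[KP]{KP} R.~Kulkarni and U.~Pinkall, \emph{A canonical metric for M\"obius structures and its applications}, Math. Z. \textbf{216} (1994).

\bibitem[Ne]{Neh} Z.~Nehari, \emph{The Schwarzian derivative and schlicht functions}, Bull. Amer. Math. Soc. \textbf{55} (1949).

\bibitem[OSWW]{OSWW} A.~Ott, J.~Swoboda, R.~Wentworth and M.~Wolf, \emph{Higgs bundles, harmonic maps, and pleated surfaces}, Geom. Topol. \textbf{28} (2024).

\bibitem[PH]{PH} R.~Penner and J.~Harer, \emph{Combinatorics of Train Tracks}, Princeton Univ. Press, 1992.

\bibitem[SW]{SW} K.~Scannell and M.~Wolf, \emph{The grafting map of Teichm\"uller space}, J. Amer. Math. Soc. \textbf{15} (2002).

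\bibitem[Sc]{Scott} P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. (2) \textbf{17} (1978).

\bibitem[Ta]{Tan} H.~Tanigawa, \emph{Grafting, harmonic maps and projective structures on surfaces}, J. Differential Geom. \textbf{47} (1997).

\end{thebibliography}

\end{document}
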